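\documentclass[reqno,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rb}{\mathbb R}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Mc}{\mathcal M}
\newcommand{\nn}{\mathfrak n}
\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\par\smallskip\textit{#1}}

\begin{document}

\title[Global solutions to the Lifshitz--Slyozov equation]{The Lifshitz--Slyozov equation with nucleation: global solutions across the inflow threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
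The Lifshitz--Slyozov equation with a nucleation boundary condition is known to be solvable while the monomer concentration stays above the threshold that makes the origin an inflow boundary. This threshold can be reached in finite time. We give a notion of solution that covers both inflow and outflow, and we prove that every local solution extends to a global one, which answers a question of Calvo, Hingant and Yvinec. The ratio of the kinetic rates is only required to have a finite limit at the origin. For Lipschitz nucleation rates we prove uniqueness of inflow solutions with no monotonicity or bounded variation assumption on this ratio, and we carry uniqueness through transversal crossings of the threshold, with a one-sided condition at upward crossings. Global well-posedness follows for two large classes of rates and data. An example shows that uniqueness can be lost at a tangential contact with the threshold.
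\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Lifshitz--Slyozov equation with nucleation}

Our aim is to solve the Lifshitz--Slyozov equation with nucleation for all times, whatever the direction of the flow at the boundary. In this model \cite{LS}, aggregates of size $x>0$, with density $f(t,x)$, exchange matter with monomers of concentration $u(t)$:
\begin{equation}\label{eq:LS}
\partial_tf+\partial_x(vf)=0,\qquad v(t,x)=a(x)u(t)-b(x),\qquad u(t)+\int_0^\infty xf(t,x)\,dx=\rho .
\end{equation}
Here $a$ and $b$ are the attachment and detachment rates, and $\rho>0$ is the total mass. Write $\Phi=b/a$ and $\Phi_0=\Phi(0^+)$, so that $v=a(u-\Phi)$. When $u(t)<\Phi_0$, small aggregates dissolve. When $u(t)>\Phi_0$, they grow, and one prescribes the rate at which new ones are formed:
\begin{equation}\label{eq:bc}
\lim_{x\to0^+}v(t,x)f(t,x)=\nn(u(t)).
\end{equation}
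The type of the boundary thus depends on the solution.

When there is no inflow, global well-posedness goes back to Collet and Goudon \cite{CG}, Lauren\c cot \cite{L}, and Niethammer and Pego \cite{NP00,NP05}. Boundary conditions of nucleation type appear in \cite{CGPV,CDP}. Deschamps, Hingant and Yvinec \cite{DHY} derived \eqref{eq:bc} from the Becker--D\"oring system, and obtained in this way measure solutions on time intervals where $u>\Phi_0$.

The closest work to ours is that of Calvo, Hingant and Yvinec \cite{CHY}. Assuming $u(0)>\Phi_0$ and $\Phi'\in L^1(0,1)$, they construct a solution up to the time at which $u$ reaches $\Phi_0$ \cite[Theorem 1.4]{CHY}. They prove it unique if $\nn$ is locally Lipschitz and $\Phi$ is monotone near the origin, or satisfies a related one-sided condition \cite[Theorem 1.8 and Section 3.2]{CHY}. They also show that $\Phi_0$ is reached in finite time for a class of decreasing $\Phi$ \cite[Theorem 1.9]{CHY}, and they ask for a wider notion of solution in which every local solution has a global extension. The later study \cite{CHY24} of the long-time behavior remains in the regime $u>\Phi_0$, and \cite{CL}, on an irreversible variant, does not address well-posedness. We know of no earlier existence or uniqueness theory for \eqref{eq:LS}--\eqref{eq:bc} that lets the boundary change type.

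We provide such a theory here. It also improves the results of \cite{CHY} within the inflow regime, where neither the integrability of $\Phi'$ nor the monotonicity of $\Phi$ turns out to be needed.

\subsection{Definitions and main results}

We write $\pr\mu\vphi=\int\vphi\,d\mu$ and $z_\pm=\max(\pm z,0)$. Let $\Mc$ be the set of nonnegative Borel measures $\mu$ on the open half-line $(0,\infty)$ with $\pr\mu{1+x}<\infty$. The letter $C$ denotes constants that may change between lines. We keep the labels of \cite{CHY} for the hypotheses; their (H4), namely $\Phi'\in L^1(0,1)$, is never assumed.

\begin{definition}[Admissible rates]
Nonnegative functions $a,b,\nn$ are admissible rates if
\begin{align}
&\Phi=b/a\text{ has a finite limit }\Phi_0\text{ at }0^+,\tag{H0}\\
&a,b\in\Cc^0([0,\infty))\cap\Cc^1(0,\infty),\tag{H1}\\
&a',b'\in L^\infty(1,\infty),\tag{H2}\\
&a>0\text{ on }(0,\infty)\text{ and }1/a\in L^1(0,1),\tag{H3}\\
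&\nn\in\Cc^0([\Phi_0,\infty)).\tag{H5}
\end{align}
\end{definition}

The rates are admissible throughout the paper. We set $\nn=0$ on $(-\infty,\Phi_0)$. The extended function is upper semicontinuous and may jump at $\Phi_0$. We fix $K$ such that $(\rho+1)a(x)+b(x)\le K(1+x)$. The initial datum is always a measure $\mu^{\rm in}\in\Mc$ with $\pr{\mu^{\rm in}}x\le\rho$.

\begin{definition}[Solution]\label{def:sol}
Let $T\in(0,\infty]$ and let $(\mu_t)_{0\le t<T}\subset\Mc$, with $\mu_0=\mu^{\rm in}$. Put
\[
u(t)=\rho-\pr{\mu_t}x,\qquad N(t)=\pr{\mu_t}1 .
\]
We call $\mu$ a solution on $[0,T)$ if the following hold.
\begin{enumerate}
\item The function $u$ is continuous and nonnegative.
\item For every $\vphi\in\Cc^1_c(0,\infty)$, the map $t\mapsto\pr{\mu_t}\vphi$ is continuous and
\begin{equation}\label{eq:weak}
\pr{\mu_t}\vphi=\pr{\mu^{\rm in}}\vphi+\int_0^t\pr{\mu_s}{v(s,\cdot)\vphi'}\,ds .
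\end{equation}
\item If $s\le t$, and if $s=0$ or $u(s)\neq\Phi_0$, then
\begin{equation}\label{eq:number}
N(t)\le N(s)+\int_s^t\nn(u(r))\,dr,
\end{equation}
with equality if $u>\Phi_0$ on $[s,t]$.
\end{enumerate}
\end{definition}

Condition (3) is the boundary condition. It says that nucleation is the only source of aggregates, and that above the threshold it operates at the full rate, with no loss. The restriction on $s$ allows for aggregates that have size zero, and are therefore not counted by $N$, at an instant when $u=\Phi_0$.

\begin{lemma}[Moment equations]\label{lem:moments}
For any solution, $N$ is bounded and $u$ is Lipschitz on bounded time intervals. Equation \eqref{eq:weak} holds for all $\vphi\in\Cc^1([0,\infty))$ with $\vphi(0)=0$ and $\vphi'$ bounded, and
\begin{equation}\label{eq:du}
u'(t)=\pr{\mu_t}{a(\Phi-u(t))}\quad\text{for a.e. }t.
\end{equation}
The right-hand side is continuous at every $t$ such that $u(t)\ge\Phi_0$. In particular, $u$ is differentiable and \eqref{eq:du} holds at all such times.
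\end{lemma}

\begin{proof}
We have $\pr{\mu_t}x\le\rho$, and \eqref{eq:number} with $s=0$ bounds $N$. Let $\chi$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Since $|\vphi(x)|\le Cx$, the functions $\vphi(x)\chi(nx)(1-\chi(x/n))$ have uniformly bounded derivatives, and \eqref{eq:weak} extends to $\vphi$ by dominated convergence. The choice $\vphi(x)=x$ gives \eqref{eq:du}. As $b(0)=\Phi_0a(0)$, its right-hand side equals
\[
\pr{\mu_t}{b-b(0)}-u(t)\pr{\mu_t}{a-a(0)}-a(0)(u(t)-\Phi_0)N(t).
\]
The first two terms are continuous, because $a-a(0)$ and $b-b(0)$ are uniform limits of functions $\vphi$ as above. The third is continuous where $u=\Phi_0$ because $N$ is bounded, and where $u>\Phi_0$ by the equality in \eqref{eq:number}.
\end{proof}

We call \emph{contact} a time $t$ with $u(t)=\Phi_0$. A contact is \emph{downward}, \emph{upward} or \emph{tangential} according to whether $u'(t)$ is negative, positive or zero.

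\begin{theorem}[Global existence]\label{thm:exist}
For all admissible rates and all initial data, the following statements hold.
\begin{enumerate}
\item There is a solution on $[0,\infty)$. Moreover, every solution on a bounded interval $[0,T)$ extends to a solution on $[0,\infty)$.
\item Suppose that $\mu^{\rm in}$ has a density. Then any solution without tangential contacts in $[0,T)$ has a density $f\in\Cc([0,T);L^1(x\,dx))$. This density is continuous into $L^1((1+x)\,dx)$ at all times where $u>\Phi_0$.
\item For any solution and any $t>0$ with $u(t)>\Phi_0$, the measure $\mu_t$ has a continuous density near the origin, which satisfies \eqref{eq:bc}.
\end{enumerate}
\end{theorem}

\begin{remark}
A solution in the sense of \cite[Definition 1.2]{CHY} has $u>\Phi_0$, and it satisfies \eqref{eq:weak} and the equality in \eqref{eq:number} by \cite[Lemma 1.3]{CHY}. It is therefore a solution in our sense, and point (1) extends it to all times. Conversely, suppose that $\mu^{\rm in}$ has a density and $u(0)>\Phi_0$. Splitting a test function as $\vphi(0)+(\vphi-\vphi(0))$ shows that our solutions are solutions in the sense of \cite{CHY} until the first contact. Thus Theorem \ref{thm:exist} contains \cite[Theorem 1.4]{CHY}, without (H4).
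\end{remark}

For uniqueness we assume, as in \cite{CHY}, that
\begin{equation}\tag{H5$'$}\label{H5p}
\nn\text{ is locally Lipschitz on }[\Phi_0,\infty).
\end{equation}
This still allows $\nn(\Phi_0)>0$. At upward contacts, and only there, we also use the condition
\begin{equation}\tag{H8$'$}\label{H8p}
\text{on some }(0,x^*),\text{ either }\Phi\le\Phi_0\text{ throughout, or }a\Phi'\text{ is bounded below.}
\end{equation}
Each of the hypotheses (H8), (H8a) and (H8b) of \cite{CHY} implies \eqref{H8p}.

\begin{theorem}[Uniqueness]\label{thm:unique}
Assume \eqref{H5p}, that $\mu^{\rm in}$ has a density, and that $u(0)\ne\Phi_0$. Let $\mu$ be a solution on $[0,T)$ without tangential contacts. If $\mu$ has an upward contact, assume also \eqref{H8p}. Then $\mu$ is the only solution on $[0,T)$.
\end{theorem}

In particular, inflow solutions are unique under \eqref{H5p} alone. For instance, one may take $a=1$ and $b(x)=2+x\sin(1/x)$ near the origin. The next result gives conditions on the rates and the datum that ensure uniqueness for all times.

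\begin{theorem}[Global well-posedness]\label{thm:global}
Assume \eqref{H5p} and $\mu^{\rm in}=f^{\rm in}dx$. In each of the following cases there is exactly one solution on $[0,\infty)$, and it has a density at all times.
\begin{enumerate}
\item $u(0)\neq\Phi_0$, and either $\Phi$ is monotone on $(0,\infty)$ or $\Phi<\Phi_0$ on $(0,\infty)$.
\item $\nn(\Phi_0)=0$, $a\Phi'$ is bounded above on $(0,1)$, and $af^{\rm in}\in L^\infty(0,R)$ for all $R>0$.
\end{enumerate}
\end{theorem}

Case (1) includes the examples of finite-time breakdown in \cite[Theorem 1.9]{CHY}. Case (2) puts no restriction on the number or the type of the contacts. Its condition on $\nn$ holds for the rates obtained in \cite{DHY} in the compensated and fast de-nucleation regimes.

Finally, we show that tangential contacts cannot be allowed in Theorem \ref{thm:unique}, and that $L^\infty$ cannot be replaced by any $L^q$ with $q<\infty$ in Theorem \ref{thm:global}(2).

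\begin{theorem}[Loss of uniqueness]\label{thm:example}
Let $a=1$ and $\nn=0$. There are a positive $b\in\Cc^2([0,\infty))$, constant near $0$ and near $\infty$, a mass $\rho$, and a datum $f^{\rm in}\in\bigcap_{q<\infty}L^q$ with compact support in $(0,\infty)$ and $u(0)<\Phi_0$, for which there are two distinct density solutions on some interval $[0,T)$. They coincide up to their first contact, which is tangential.
\end{theorem}

\begin{remark}
In both solutions of Theorem \ref{thm:example}, an aggregate disappears for good when it reaches size zero. The loss of uniqueness is thus not caused by the restriction on $s$ in Definition \ref{def:sol}. Two questions are not settled here: whether, outside the cases of Theorem \ref{thm:global}, a solution with a density always exists beyond a tangential contact, and whether \eqref{H8p} is necessary at upward contacts.
\end{remark}

\subsection{Outline and methods of proofs}

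Section \ref{sec:linear} states the facts about characteristics that we need; they are proved in the Annex. We use the change of size variable of \cite{CHY}. Away from contacts, the lack of regularity of $\Phi$ is offset by the regularity of $u$ in time. This is the known device of exchanging the two variables in a scalar differential equation, see \cite{CP,Hoag}.

In Section \ref{sec:exist} we obtain global solutions by freezing $u$ on short time steps, at values different from $\Phi_0$. Section \ref{sec:unique} proves Theorem \ref{thm:unique}. The main point is that $u$ is strictly monotone near a transversal contact, so that a perturbation of $u$ is dominated by a translation in time. The effect of a translation can be estimated with no regularity of $\Phi$. Section \ref{sec:global} proves Theorem \ref{thm:global}. Its second case uses tail distributions, as in \cite{L,CHY}, and the ranking of aggregates by size, as in \cite{NP00,NP05}. Theorem \ref{thm:example} is proved in Section \ref{sec:example}.

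\section{Overview of the linear problem}\label{sec:linear}

The function $A(x)=\int_0^x dz/a(z)$ is a diffeomorphism of $(0,\infty)$. For $y\in\Rb$ we put
\[
\xi(y)=A^{-1}(y_+),\qquad \psi(y)=\Phi(\xi(y))-\Phi_0,
\]
with $\psi=0$ on $(-\infty,0]$. The function $\xi$ is nondecreasing and locally Lipschitz. The function $\psi$ is continuous on $\Rb$ and $\Cc^1$ on $(0,\infty)$, where $\psi'=(a\Phi')\circ\xi$.

Given a solution $\mu$, let $\nu_t$ be the image of $\mu_t$ under $A$, and let $p=u-\Phi_0$. If $\mu_t$ has density $f$, then $\nu_t$ has density $(af)\circ\xi$. In the variable $y=A(x)$, aggregates move according to
\begin{equation}\label{eq:ode}
\dot y=p(t)-\psi(y).
\end{equation}
A \emph{trajectory} is a real-valued solution of \eqref{eq:ode}, and a \emph{characteristic} is a positive one. Characteristics are locally unique and form a $\Cc^1$ flow. If $0\le u\le\rho+1$, every trajectory satisfies
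\begin{equation}\label{eq:growth}
1+\xi(y(t))\le e^{K|t-s|}\bigl(1+\xi(y(s))\bigr).
\end{equation}
A characteristic can end at $y=0$ only at a time when $p\le0$, and can start from $y=0$ only at a time when $p\ge0$.

\begin{lemma}\label{lem:ode}
For $i=1,2$, let $\dot y_i=p_i-\psi(y_i)$ on a compact interval $I\ni s$, where $p_i$ is continuous and $0\le p_i+\Phi_0\le\rho$.
\begin{enumerate}
\item If $p_1<p_2$ on $I$ and $y_1(s)\le y_2(s)$, then $y_1(t)\le y_2(t)$ for $t\ge s$.
\item Suppose that $y_1(s)=y_2(s)$, that $y_1,y_2\le\bar y$, that $p_1$ is $\Lambda$-Lipschitz, and that $0<\delta\le|p_1-\psi|\le\omega$ on $I\times(-\infty,\bar y]$. Then, for $t\in I$,
\[
|y_1(t)-y_2(t)|\le\frac\omega\delta\,e^{\Lambda|t-s|/\delta}\,|t-s|\,\sup_I|p_1-p_2| .
\]
\item If $y_1(s)=y_2(s)=y$ and $y_1,y_2\ge\eta>0$, then, for $t\ge s$,
\[
|\xi(y_1(t))-\xi(y_2(t))|\le C(\eta,|I|)\,(1+\xi(y))\int_s^t|p_1-p_2|\,dr .
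\]
\end{enumerate}
\end{lemma}

By point (2), trajectories can branch or merge only at points $(t,0)$ where $t$ is a contact. We write $Y(t;s,y)$ for the trajectory through $(s,y)$, as long as it meets no such point.

\begin{lemma}\label{lem:transport}
Let $\mu$ satisfy conditions (1) and (2) of Definition \ref{def:sol}, and let $z$ be a characteristic on $[s,t]$. The restriction of $\nu_t$ to $(z(t),\infty)$ is the image under $Y(t;s,\cdot)$ of the restriction of $\nu_s$ to $(z(s),\infty)$.
\end{lemma}

The following representation formula may start at a contact.

\begin{prop}\label{prop:rep}
Let $\mu$ be a solution on $[0,T)$, and let $0\le t_0<t_1<T$ with $p\neq0$ on $(t_0,t_1]$. Suppose that one of the following holds: $t_0=0$; $p(t_0)\ne0$; $t_0$ is a downward contact; $t_0$ is an upward contact and $\nu_t$ has no atoms for $t<t_0$. Then, for $t\in[t_0,t_1]$ and every Borel function $\vphi\ge0$ vanishing on $(-\infty,0]$,
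\begin{equation}\label{eq:rep}
\pr{\nu_t}\vphi=\int\vphi(Y(t;t_0,y))\,\nu_{t_0}(dy)+\int_{t_0}^t\vphi(Y(t;s,0))\,\nn(u(s))\,ds .
\end{equation}
If $\nu_{t_0}$ has a density, so does $\nu_t$. If $t>t_0$ and $p(t)>0$, then $\mu_t$ has a continuous density near the origin, which satisfies \eqref{eq:bc}.
\end{prop}

\section{The nonlinear problem}

\subsection{Existence of global solutions}\label{sec:exist}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
\textit{Step 1. Approximation.} Let $n\ge1$, $t_k=k/n$ and $\mu^n_0=\mu^{\rm in}$. Given $\mu^n_{t_k}$, choose $\bar u_k\ge0$ such that
\[
\bar u_k\neq\Phi_0,\qquad \bigl|\bar u_k-(\rho-\pr{\mu^n_{t_k}}x)_+\bigr|\le1/n,
\]
and set $u^n=\bar u_k$ and $p^n=\bar u_k-\Phi_0$ on $[t_k,t_{k+1})$. Note that $0\le u^n\le\rho+1$. On this time step, \eqref{eq:ode} is autonomous, with a continuous right-hand side that is $\Cc^1$ away from $0$ and does not vanish at $0$. Its trajectories are therefore unique. We define $\nu^n_t$, and hence $\mu^n_t$, on $[t_k,t_{k+1}]$ by formula \eqref{eq:rep}, starting from time $t_k$ and with $\bar u_k$ in place of $u$.

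In words, aggregates follow the flow, are removed on reaching zero if $\bar u_k<\Phi_0$, and are created at zero at rate $\nn(\bar u_k)$ if $\bar u_k>\Phi_0$. So $(\mu^n,u^n)$ satisfies \eqref{eq:weak}, and for all $s\le t$,
\begin{equation}\label{eq:numbern}
N^n(t)\le N^n(s)+\int_s^t\nn(u^n)\,dr,\quad\text{with equality if }u^n>\Phi_0\text{ on }[s,t].
\end{equation}

\step{Step 2. Compactness.} Fix $T<\infty$. By \eqref{eq:growth} and \eqref{eq:numbern}, $\pr{\mu^n_t}{1+x}\le C$ for $t\le T$. For large $R$, \eqref{eq:growth} also gives
\begin{equation}\label{eq:tight}
\int_{1+x>R}(1+x)\,\mu^n_t(dx)\le e^{KT}\int_{1+x>Re^{-KT}}(1+x)\,\mu^{\rm in}(dx).
\end{equation}
The functions $t\mapsto\pr{\mu^n_t}\vphi$ are Lipschitz on $[0,T]$, uniformly in $n$, for $\vphi\in\Cc^1_c(0,\infty)$ and, as in Lemma \ref{lem:moments}, for $\vphi(x)=x$. The Arzel\`a--Ascoli theorem and a diagonal argument give a subsequence along which $\mu^n_t\to\mu_t\in\Mc$ vaguely on $(0,\infty)$ for every $t\ge0$. The first moments converge as well, by \eqref{eq:tight} and the bound on $N^n$. Hence $u=\rho-\pr{\mu_t}x$ is continuous, $u^n\to u_+$ locally uniformly, and \eqref{eq:weak} holds with $u_+$ in place of $u$. Taking $\vphi(x)=x$, we get $u'=\pr{\mu_t}b\ge0$ a.e. on $\{u<0\}$. Since $u(0)\ge0$, it follows that $u\ge0$.

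\step{Step 3. The boundary condition.} Vague convergence and the upper semicontinuity of $\nn$ give
\begin{equation}\label{eq:semi}
N(t)\le\liminf_nN^n(t),\qquad\limsup_n\int_s^t\nn(u^n)\,dr\le\int_s^t\nn(u)\,dr .
\end{equation}
This proves \eqref{eq:number} for $s=0$. Let now $s>0$ with $p(s)\ne0$. There is $\delta>0$ such that, for large $n$, the velocity $p^n-\psi$ has the sign of $p(s)$ and modulus at least $\delta$ in a fixed neighborhood of $(s,0)$. Let $\veps>0$ be small.

If $p(s)>0$, the aggregates lying in $0<y<\delta\veps$ at time $s$ were created after $s-\veps$. Thus $\nu^n_s((0,\delta\veps))\le C\veps$, and therefore $N^n(s)\to N(s)$. Inequality \eqref{eq:number} follows from \eqref{eq:numbern} and \eqref{eq:semi}. If $p>0$ on $[s,t]$, with $s\ge0$, then $N^n$ converges at both ends and $\nn(u^n)\to\nn(u)$ uniformly, which gives equality.

If $p(s)<0$, the aggregates lying in $0<y<\delta\veps$ at time $s$ are removed before $s+\veps$, and none is created meanwhile. Thus
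\[
\limsup_nN^n(s+\veps)\le\limsup_n\nu^n_s([\delta\veps,\infty))\le N(s).
\]
We obtain \eqref{eq:number} by applying \eqref{eq:numbern} on $[s+\veps,t]$. So $\mu$ is a global solution.

\step{Step 4. Extension.} Let $\mu$ be any solution on $[0,T)$, with $T<\infty$. By Lemma \ref{lem:moments}, $\mu_t$ has a vague limit $\mu_T\in\Mc$ as $t\uparrow T$. By Lemma \ref{lem:transport}, the bound \eqref{eq:tight} holds for $\mu$, so the first moment converges too. We continue $\mu$ by a global solution starting from $\mu_T$. Conditions (1) and (2) of Definition \ref{def:sol} hold for the resulting family. Inequality \eqref{eq:number} holds across $T$ because $N(T)\le\liminf_{t\uparrow T}N(t)$. If $p(T)>0$, no characteristic reaches zero near time $T$, so Lemma \ref{lem:transport} gives $N(T)\ge N(t)$ for $t<T$ close to $T$. Then $N$ is continuous at $T$, and the equality case also holds across $T$. This proves point (1).

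\step{Step 5. Densities.} Point (3) follows from Proposition \ref{prop:rep}, with $t_0<t$ close to $t$. In the setting of point (2), let $t_0$ be the supremum of the times up to which $\nu$ has a density, and suppose that $t_0<T$. Then $\nu_{t_0}$ has a density: if $t_0>0$, apply Lemma \ref{lem:transport} to short characteristics ending at time $t_0$. Since $t_0$ is not a tangential contact, Proposition \ref{prop:rep} applies and provides a density beyond $t_0$. This is a contradiction.

The flow $Y(t;s,\cdot)$ tends to the identity in $\Cc^1_{\rm loc}(0,\infty)$ as $t\to s$. By Lemma \ref{lem:transport}, $f$ is therefore continuous into $L^1_{\rm loc}(0,\infty)$. Since $f\ge0$ and its first moment is continuous, $f$ is continuous into $L^1(x\,dx)$. Likewise, it is continuous into $L^1(dx)$ wherever $N$ is continuous, and in particular where $p>0$.
\end{proof}

\subsection{Uniqueness}\label{sec:unique}

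\begin{proof}[Proof of Theorem \ref{thm:unique}]
Let $\mu^1=\mu$ and let $\mu^2$ be another solution. The indices $1,2$ label the associated quantities. Suppose that the solutions differ, and let $t_0<T$ be the largest time such that they agree on $[0,t_0]$. They have densities on $[0,t_0]$. If $t_0$ is a contact, then $t_0>0$ and $p_1'(t_0)=p_2'(t_0)\neq0$, by \eqref{eq:du}. In all cases, Proposition \ref{prop:rep} applies to both solutions from time $t_0$.

\step{Step 1. Localization.} For $\bar y,\ell\in(0,1]$, set
\[
I=[(t_0-2\ell)_+,t_0+2\ell],\qquad\omega=\max_{i=1,2}\ \sup_{I\times(-\infty,\bar y]}|p_i-\psi| .
\]
Given $\bar y$, we take $\ell$ so small that $I\subset[0,T)$, that $2\ell<t_0$ if $t_0>0$, that neither $p_i$ vanishes on $I\setminus\{t_0\}$, and that $8\ell\omega<\bar y$. A trajectory that meets $[0,\bar y/2]$ at some time in $I$ then stays below $\bar y$, and is $\omega$-Lipschitz, on $I$. For $0<\veps\le\ell$, let
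\[
W=\sup_{[t_0,t_0+\veps]}|p_1-p_2| .
\]
We have $W>0$, by \eqref{eq:rep} and the definition of $t_0$, and $W\to0$ as $\veps\to0$.

Fix $\eta\in(0,\bar y/2]$; we take $\eta=\bar y/2$ except in Step 5. For $t\in[t_0,t_0+\veps]$, formula \eqref{eq:rep} with $\vphi=\xi$ gives
\begin{equation}\label{eq:split}
p_1(t)-p_2(t)=J_{\rm far}+J_{\rm near}+J_{\rm new}.
\end{equation}
Here $J_{\rm far}$ and $J_{\rm near}$ are the integrals of $\xi(Y_2(t;t_0,y))-\xi(Y_1(t;t_0,y))$ with respect to $\nu_{t_0}$ over $(\eta,\infty)$ and $(0,\eta]$, and
\[
J_{\rm new}=\int_{t_0}^t\bigl[\xi(Y_2(t;s,0))\,\nn(u_2(s))-\xi(Y_1(t;s,0))\,\nn(u_1(s))\bigr]ds .
\]
In what follows, $C$ is independent of $\bar y,\ell,\eta,\veps$, whereas $C'$ is only independent of $\veps$. For small $\veps$, the characteristics issued from $y>\eta$ stay above $\eta/2$. Lemma \ref{lem:ode}(3) then gives $|J_{\rm far}|\le C'\veps W$.

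\step{Step 2. No contact at $t_0$.} If $p_1(t_0)\neq0$, Lemma \ref{lem:ode}(2) applies for small $\bar y$ and $\ell$. It gives $|Y_1-Y_2|\le C'\veps W$ for all the trajectories in $J_{\rm near}$ and $J_{\rm new}$. The functions $u_1$ and $u_2$ lie on the same side of $\Phi_0$, so $|\nn(u_1)-\nn(u_2)|\le CW$. Then \eqref{eq:split} yields $W\le C'\veps W$, which is absurd for small $\veps$.

From now on, $t_0$ is a contact. Let $\kappa=|p_1'(t_0)|/2$. By Lemma \ref{lem:moments}, if $\ell$ is small, both $p_i'$ have the sign of $p_1'(t_0)$ and modulus at least $\kappa$ a.e. on $I$. We put
\[
h=2W/\kappa
\]
and take $\veps$ so small that $h\le\ell$. We claim that
\begin{equation}\label{eq:claim}
|J_{\rm near}|+|J_{\rm new}|\le C(\omega+\bar y)W+C'\veps W .
\end{equation}
This finishes the proof. Indeed, $\omega\to0$ as $\bar y,\ell\to0$, because $p_i(t_0)=\psi(0)=0$. Choosing $\bar y$, then $\ell$, then $\veps$ small, we deduce from \eqref{eq:split} that $W\le W/2$.

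\step{Step 3. Upward contact.} Here $p_2(r)<p_1(r+h)$ for $r\in[t_0,t_0+\veps]$. Let $(s,y)$ be a starting point occurring in $J_{\rm near}$ or $J_{\rm new}$, and suppose that $Y_i(s+h;s,y)\ge y$ for $i=1,2$. Lemma \ref{lem:ode}(1), applied to $Y_2(\cdot\,;s,y)$ and $Y_1(\cdot+h;s,y)$, gives
\[
Y_2(t;s,y)\le Y_1(t+h;s,y)\le Y_1(t;s,y)+\omega h .
\]
By symmetry, $|Y_1-Y_2|\le\omega h$. The supposition always holds when $y=0$, so $|J_{\rm new}|\le C'\veps W$. If $\psi\le0$ on $(0,\bar y]$, it also holds for $s=t_0$ and $y\in(0,\eta]$, and then $|J_{\rm near}|\le C\omega W$.

In the other case of \eqref{H8p}, $\psi'\ge-C$ on $(0,\bar y]$. The trajectories in $J_{\rm near}$ remain positive, so $\frac d{dt}|Y_1-Y_2|\le W+C|Y_1-Y_2|$ a.e. Hence $|J_{\rm near}|\le C\veps W$.

\step{Step 4. Downward contact, with $\psi>0$ near $0^+$.} At a downward contact, $J_{\rm new}=0$. We may assume that $\psi>0$ on $(0,\bar y]$. The trajectories in $J_{\rm near}$ are then nonincreasing after $t_0$, and $p_1(r+h)<p_2(r)$ on $[t_0,t_0+\veps]$. Lemma \ref{lem:ode}(1) gives
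\[
Y_2(t;t_0,y)\ge Y_1(t+h;t_0,y)\ge Y_1(t;t_0,y)-\omega h .
\]
By symmetry, $|J_{\rm near}|\le C\omega W$.

\step{Step 5. Downward contact, remaining case.} There is now a sequence $y_j\downarrow0$ with $\psi(y_j)\le0$. On $[t_0-2\ell,t_0)$ the velocity is positive at each level $y_j$. Hence a trajectory starting from $y\ge0$ at a time $s$ in this interval is positive on $(s,t_0]$, and it has a unique continuation to the end of $I$. We choose
\[
\eta=Y_1(t_0;t_0-\ell,0)\in(0,\bar y/2].
\]
Apply \eqref{eq:rep} from time $t_0-\ell$, with $\vphi\in\Cc_c(0,\infty)$, and let the final time increase to $t_0$. This shows that the restriction of $\nu_{t_0}$ to $(0,\eta]$ is the image of the measure $n(s)\,ds$ on $(t_0-\ell,t_0)$ under $s\mapsto Y_1(t_0;s,0)$, where $n=\nn\circ u_1$. Note that $n$ is Lipschitz on $[t_0-2\ell,t_0]$. Thus
\[
J_{\rm near}=\int_{t_0-\ell}^{t_0}\bigl[\xi(Y_2(t;s,0))-\xi(Y_1(t;s,0))\bigr]n(s)\,ds .
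\]
This time we translate the instant of nucleation as well. Since $p_2(r)<p_1(r-h)$ on $[t_0-\ell,t_0+\veps]$, Lemma \ref{lem:ode}(1) gives
\[
Y_2(t;s,0)\le Y_1(t-h;s-h,0)\le Y_1(t;s-h,0)+\omega h .
\]
Put $q(s)=\xi(Y_1(t;s,0))$, so that $0\le q\le C\bar y$. Then
\begin{align*}
J_{\rm near}&\le C\omega h+\int_{t_0-\ell}^{t_0}(q(s-h)-q(s))\,n(s)\,ds\\
&\le C\omega h+\int_{t_0-\ell-h}^{t_0-\ell}q(s)n(s+h)\,ds+\int_{t_0-\ell}^{t_0-h}q(s)\bigl(n(s+h)-n(s)\bigr)ds\\
&\le C(\omega+\bar y)h .
\end{align*}
Exchanging the two solutions gives the same bound for $-J_{\rm near}$. This proves \eqref{eq:claim}.
\end{proof}

\subsection{Criteria for global well-posedness}\label{sec:global}

\begin{proof}[Proof of Theorem \ref{thm:global}, case (1)]
Let $\mu$ be a global solution and $E(t)=\exp\int_0^t\pr{\mu_s}a\,ds$. By \eqref{eq:du},
\begin{equation}\label{eq:Ep}
(Ep)'=E\,\pr{\mu_t}{a(\Phi-\Phi_0)} .
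\end{equation}
Since $\Phi-\Phi_0$ does not change sign, $Ep$ is monotone. Suppose that there is no contact, or that the first contact is not tangential. There is then at most one contact, and it can be upward only if $\Phi$ is nondecreasing, in which case \eqref{H8p} holds. Theorems \ref{thm:exist} and \ref{thm:unique} give the result.

Suppose now that the first contact $t_0>0$ is tangential. Then $\nu_{t_0}$ is carried by $\{y>0:\psi(y)=0\}$. This set is $(0,\infty)$, an interval $(0,y_*]$, or empty. The first case is impossible, because $Ep$ would be constant. In the second, let $y_*+z(t)$ be the characteristic through $(t_0,y_*)$. For $t$ near $t_0$, Lemma \ref{lem:transport} shows that $\nu_t$ is carried by $(0,y_*+z(t)]$, where $|\psi|\le C|z(t)|$. Hence $|p'|+|z'|\le C(|p|+|z|)$ a.e. So $p$ vanishes on a neighborhood of $t_0$, contrary to the choice of $t_0$.

In the last case, $\mu_{t_0}=0$ and $\rho=\Phi_0$. Every solution then has $p\le0$. As $p(0)<0=p(t_0)$, \eqref{eq:Ep} forces $\Phi\ge\Phi_0$. By Theorems \ref{thm:exist} and \ref{thm:unique}, all solutions coincide and have a density on $[0,t_0)$, so they all satisfy $p(t_0)=0$. Since $Ep$ is nondecreasing, they all satisfy $p=0$, that is $\mu_t=0$, for $t\ge t_0$.
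\end{proof}

In case (2) the contacts may accumulate, so we cannot treat them one at a time. We compare tail distributions in the uniform norm instead. We shall use the following elementary fact: if $\theta(t)-Ct$ is nonincreasing, then $\theta$ is differentiable a.e. and $\theta(t)-\theta(s)\le\int_s^t\theta'$ for $s\le t$.

\begin{proof}[Proof of Theorem \ref{thm:global}, case (2)]
Let $\mu^2$ be the solution constructed in Section \ref{sec:exist}, let $\mu^1$ be any solution, and put $w=p_1-p_2$. The function $\nn$ is now Lipschitz on $(-\infty,\rho+1]$, say with constant $L$. Fix $T<\infty$. By \eqref{eq:growth}, there are $R$ and $\bar y$ such that $1\le Y_i(t;0,R)<\bar y$ on $[0,T]$. For $y\ge0$, define
\[
F_i(t,y)=\nu^i_t\bigl((y,Y_i(t;0,R)]\bigr),\qquad N_i(t)=F_i(t,0).
\]
By Lemma \ref{lem:transport}, $F_i$ is constant along the characteristics of $p_i$. Moreover, $N_i$ differs from the total number of aggregates by a constant, so it satisfies condition (3) of Definition \ref{def:sol}.

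\step{Step 1. Regularity of $F_2$.} In the approximation scheme, the aggregates that visit $(0,\bar y]$ before time $T$ remain in a fixed bounded interval. On this interval $\psi'\le C$ and the density of $\nu_0$ is bounded. The distance between two characteristics decays at most like $e^{-Ct}$, so densities grow at most like $e^{Ct}$. A characteristic leaving the origin satisfies $\ddot y\ge-C\dot y$ during its first time step. Hence $\dot y\ge p^ne^{-C\tau}$ at age $\tau$, and the density of the new aggregates is $\nn(u^n)/\dot y\le Le^{C\tau}$. It follows that the density of $\nu^n_t$ on $(0,\bar y)$ is bounded by a constant $\Gamma$, for all $n$ and $t\le T$.

When $p^n<0$, aggregates cross the origin at speed $|p^n|$, and so are removed at a rate of at most $\Gamma|p^n|$. The density bound also implies that the total number of aggregates converges as $n\to\infty$. In the limit, $\nu^2_t$ has a density bounded by $\Gamma$ on $(0,\bar y)$, and
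\begin{equation}\label{eq:N2}
\nn(u_2)-\Gamma(p_2)_-\le N_2'\le\nn(u_2)\quad\text{a.e.}
\end{equation}
As $\bar y$ can be taken arbitrarily large, $\mu^2_t$ has a density. The function $F_2$ is $\Gamma$-Lipschitz in $y$ and constant along characteristics. So, for every positive $\Cc^1$ curve $y(t)$,
\begin{equation}\label{eq:F2}
\Bigl|\frac d{dt}F_2(t,y(t))\Bigr|\le\Gamma\,|\dot y-p_2+\psi(y)|,
\end{equation}
in the sense of Dini derivatives. In particular, $F_2$ is Lipschitz on $[0,T]\times[0,\bar y]$.

\step{Step 2. Ranking the aggregates of $\mu^1$.} For $m\ge0$, let
\[
Z_m(t)=\sup\{y>0:F_1(t,y)>m\},\qquad\sup\emptyset=0 .
\]
Then $Z_m(t)>0$ if and only if $m<N_1(t)$. If $Z_m(t_0)>0$, then $Z_m$ coincides with the characteristic through $(t_0,Z_m(t_0))$ during the whole life of the latter, since $F_1$ is constant along the neighboring characteristics. Thus $\{Z_m>0\}$ is relatively open in $[0,T]$, and $Z_m$ is Lipschitz, uniformly in $m$. The same is then true of $H_m(t)=F_2(t,Z_m(t))$. By \eqref{eq:F2},
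\begin{equation}\label{eq:H}
|H_m'|\le\Gamma|w|\ \text{ a.e. on }\{m<N_1\},\qquad H_m'=N_2'\ \text{ a.e. on }\{m\ge N_1\},
\end{equation}
because $H_m=N_2$ on the second set. Since the initial datum has no atoms, $H_m(0)=\min(m,N_1(0))$. Put $M=\Gamma+L$.

\step{Step 3. Upper bound for $F_2-F_1$.} The function $\theta=\sup_{m\ge0}(H_m-m)$ is Lipschitz, and $\theta(0)=0$. For $m=F_1(t,y)$ we have $Z_m(t)\le y$, so $F_2-F_1\le\theta$. By \eqref{eq:N2} and \eqref{eq:H}, $H_m'\le M|w|+\nn(u_1)$ a.e. for every $m$. The same bound follows for $\theta'$. Hence $\theta'\le M|w|$ a.e. on $\{p_1\le0\}$.

Next let $p_1>0$ on $[s,t]$, so that $N_1'=\nn(u_1)$ there. The supremum defining $\theta(t)$ may be restricted to $m\le N_1(t)$. If $m<N_1(s)$, then \eqref{eq:H} gives $H_m(t)-m\le\theta(s)+\Gamma\int_s^t|w|$. Otherwise, let $r$ be the last time in $[s,t]$ with $N_1(r)=m$. Then
\[
H_m(t)-m\le N_2(r)-N_1(r)+\Gamma\int_r^t|w|\le N_2(s)-N_1(s)+M\int_s^t|w| .
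\]
In both cases $H_m(t)-m\le\theta(s)+M\int_s^t|w|$. So $\theta'\le M|w|$ a.e. on $\{p_1>0\}$ too, and $F_2-F_1\le M\int_0^t|w|$.

\step{Step 4. Upper bound for $F_1-F_2$.} Let $S=\{0\}\cup\{p_1\ne0\}$ and
\[
\bar N(t)=\inf_{s\in S,\ s\le t}\Bigl(N_1(s)+\int_s^t\nn(u_1)\,dr\Bigr).
\]
By \eqref{eq:number}, $\bar N\ge N_1$, with equality on $S$. Also, $\bar N(t)-\int_0^t\nn(u_1)$ is nonincreasing. Put
\[
e_m=\min(m,\bar N)-H_m,\qquad\vartheta=\sup_{m\ge0}\,(e_m)_+ .
\]
Then $\vartheta(0)=0$. For $m<F_1(t,y)$ we have $m<\bar N(t)$ and $Z_m(t)\ge y$, so $F_1-F_2\le\vartheta$. On the open set $\{m<N_1\}$ we have $e_m'\le\Gamma|w|$ a.e. On its complement, $e_m'\le\nn(u_1)-N_2'\le M|w|+\Gamma(p_1)_-$ a.e. Consequently,
\[
\vartheta(t)-\vartheta(s)\le\int_s^t\bigl(M|w|+\Gamma(p_1)_-\bigr)dr\qquad(s\le t).
\]
Thus $\vartheta(t)-Ct$ is nonincreasing, and $\vartheta'\le M|w|$ a.e. on $\{p_1\ge0\}$.

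Next let $p_1<0$ on $[s,t]$, so that $\bar N=N_1$ is nonincreasing there. If $m<N_1(t)$, then \eqref{eq:H} gives $e_m(t)\le\vartheta(s)+\Gamma\int_s^t|w|$. If $m\ge N_1(t)$, then $e_m(t)=N_1(t)-N_2(t)$. This quantity is nonpositive if $N_1(t)=0$. Otherwise it is at most $\sup_{m'<N_1(t)}e_{m'}(t)$, because $H_{m'}\le N_2$. So $\vartheta'\le M|w|$ a.e. on $\{p_1<0\}$ too, and $F_1-F_2\le M\int_0^t|w|$.

\step{Step 5. Conclusion.} We apply Lemmas \ref{lem:transport} and \ref{lem:ode}(3) to the aggregates issued from $y>R$, and Steps 3 and 4 to the others. This gives
\[
|w(t)|\le C\int_0^t|w|\,ds+\int_0^{\bar y}\xi'(y)\,|F_1-F_2|(t,y)\,dy\le C\int_0^t|w|\,ds .
\]
By Gronwall's lemma, $w=0$. Then $F_1=F_2$, and $\mu^1=\mu^2$ on $[0,T]$.
\end{proof}

\subsection{An example of non-uniqueness}\label{sec:example}

We arrange for the small aggregates to oscillate near the origin, with swings that accumulate at time $0^+$. They are grouped in narrow packets, one at the turning point of each swing. A solution that keeps a packet has fewer monomers than one that loses it, so it swings deeper the next time and loses the next packet. One solution will keep the odd packets for one more swing, and the other the even ones. We place the contact at time $0$ and shift time at the end.

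\begin{proof}[Proof of Theorem \ref{thm:example}]
\textit{Step 1. The rates.} Let $\Theta(t)=t^6\sin(\ln t)$ for $t>0$, and $\Theta(t)=0$ for $t\le0$. Choose $\psi\in\Cc^2_c(1,\infty)$ with
\[
\psi(x)=-1+(3-x)_+^3+\Theta'''(x-4)\ \text{ on }[2,5],\qquad\psi=1\ \text{ on }[6,9].
\]
Let $\Phi_0=1+\|\psi\|_\infty$ and $b=\Phi_0+\psi$. As $a=1$, the variables $x$ and $y$ coincide. The state at time $0$ will be $g+\mathbf 1_B$, where $B=[3,4]\cup[7,8]$ and $g\ge0$ is concentrated near the origin, with $\int g\le1$. We choose $\rho$ so that $u=\Phi_0$ at this time.

Let $U(t)=\int_0^tp$. The aggregates issued from $x\in B$ follow the solution of $X_U(t,x)=x+U(t)-\int_0^t\psi(X_U(s,x))\,ds$. Put
\[
\Fc[U](t)=\int_B\psi(X_U(t,x))\,dx,
\]
and let $\|\cdot\|_t$ be the uniform norm on the interval with endpoints $0$ and $t$. We have $X_0(t,x)=x+t+O(t^4)$ for $x\in[3,4]$. This and Gronwall's lemma give, for small $|t|$,
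\begin{equation}\label{eq:F}
\Fc[0](t)=\Theta''(t)+\tfrac14(t_-)^4+O(t^6),\qquad|\Fc[U](t)-\Fc[\tilde U](t)|\le C\|U-\tilde U\|_t .
\end{equation}

A small aggregate issued from $y>0$ is at $y+U(t)$ until the first time $\tau_y \in (0,\infty]$ at which $U=-y$, when we remove it. It is present at time $t\ge0$ if and only if $y>m_U(t):=-\min_{[0,t]}U$. This evolution satisfies the mass balance, with $u=\Phi_0+U'$, precisely when
\begin{equation}\label{eq:U1}
U'(t)=\int_0^t\Fc[U]\,ds-2U(t)-\int U(\min(t,\tau_y))\,g(y)\,dy .
\end{equation}
With $G(m)=\int_m^\infty g$, an equivalent form is
\begin{equation}\label{eq:U2}
U''=\Fc[U]-\bigl(2+G(m_U)\bigr)U',\qquad U(0)=U'(0)=0 .
\end{equation}
For small times, each solution of \eqref{eq:U2} gives a density solution in the sense of Definition \ref{def:sol}. Indeed, $N=2+G(m_U)$ is nonincreasing, and it is constant on intervals where $U'>0$.

\step{Step 2. A fixed point.} Set
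\[
s_k=e^{-2\pi k},\qquad c_k=e^{-k^2},\qquad d_k=c_{k+1}s_k^8\qquad(k\ge k_0),
\]
where $k_0$ is large. Below, constants are independent of $k$ and $k_0$, and $o(\cdot)$ refers to $k_0\to\infty$, uniformly in $k\ge k_0$. Let $\mathcal K$ be the closed convex set of pairs $(p_1,p_2)\in\Cc([0,s_{k_0}])^2$ with $|p_i(t)|\le8t^5$. For such a pair, let $U_i=\int_0^tp_i$ and $m^i_k=m_{U_i}(s_k)$. For each $k$, let $r\in\{1,2\}$ have the parity of $k$, let $r'$ be the other index, and define
\[
y^r_k=m^r_k,\qquad y^{r'}_k=\min\bigl(m^r_k,\ m^{r'}_k-d_k\bigr).
\]
Then let
\[
I^i_k=(y^i_k,y^i_k+d_k),\qquad g_i=\sum_{k\ge k_0}\frac{c_k}{d_k}\mathbf 1_{I^i_k},\qquad G_i(m)=\int_m^\infty g_i ,
\]
where $g_i$ is regarded as a function on $\Rb$. Each $y^i_k$ depends continuously on the pair. So does $G_i$, in the uniform norm, since $\sum c_k\le1$. Consider the continuous map that sends $(p_1,p_2)$ to the pair
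\[
t\mapsto\int_0^t\bigl[\Fc[U_i]-(2+G_i(m_{U_i}))\,p_i\bigr]ds,\qquad i=1,2 .
\]
By \eqref{eq:F}, the integrand is $\Theta''(s)+O(s^5)$. Since $|\Theta'(t)|\le7t^5$, this map sends $\mathcal K$ into an equi-Lipschitz subset of $\mathcal K$ when $k_0$ is large. Schauder's theorem provides a fixed point. For this pair, $U_i$ solves \eqref{eq:U2} with $g=g_i$, and
\begin{equation}\label{eq:close}
U_i^{(j)}(t)=\Theta^{(j)}(t)+O(t^{7-j}),\qquad j=0,1,2 .
\end{equation}

We have $\Theta(s_kt)=s_k^6\Theta(t)$. On $[0,1]$, the function $\Theta$ attains its minimum $-\gamma<0$ only at $\lambda=e^{-\arctan(1/6)}$, and $\Theta''(\lambda)>0$. Fix an open interval $J$, with $\lambda\in J\subset(e^{-\pi},1)$, on which $\Theta''\ge2c>0$. For large $k_0$, \eqref{eq:close} has the following consequences.
\begin{itemize}
\item The number $m^i_k$ and all points of $I^i_k$ are equal to $\gamma s_k^6+O(s_k^7)$. In particular, for each $i$ the intervals $I^i_k$ are disjoint and lie in $(0,\infty)$.
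\item $U_i''\ge cs_k^4$ on $s_kJ$, and $U_i>-m^i_k+d_k$ on $[0,s_k]\setminus s_kJ$. In particular, $U_i$ attains its minimum over $[0,s_k]$ at a single point $t^i_k\in s_kJ$.
\end{itemize}

\step{Step 3. The two data coincide.} We claim that, for every $k\ge k_0$,
\begin{equation}\label{eq:gap}
m^{r'}_k\ge m^r_k+d_k .
\end{equation}
Suppose that this fails for some $k$, so that $I^{r'}_k=(m^{r'}_k-d_k,m^{r'}_k)$. Let $D=U_r-U_{r'}$ and $t^*=\min(t^1_k,t^2_k)$. Let $Q^i_j(t)$ be the mean of $U_i(\min(t,\tau^i_y))$ over $y\in I^i_j$. By \eqref{eq:U1} and \eqref{eq:F},
\[
D'(t)=\sum_{j\ge k_0}c_j\bigl(Q^{r'}_j-Q^r_j\bigr)(t)+O(\|D\|_t).
\]
We estimate the terms of the sum for $0\le t\le t^*$. All the $Q^i_j$ are $O(s_k^6)$ there, so the indices $j\ge k+2$ contribute $o(c_{k+1}s_k^6)$. For $j<k$, no aggregate of the packet has been removed, and $Q^{r'}_j-Q^r_j=-D$.

For $j=k$, we have $Q^r_k=U_r$, because $I^r_k$ lies above $m^r_k$. For $y\in I^{r'}_k$, the time $\tau^{r'}_y$ belongs to $s_kJ$, and between this time and $t^{r'}_k$ the function $U_{r'}$ decreases by at most $d_k$. So $Q^{r'}_k-Q^r_k=-D+O(d_k)$.

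For $j=k+1$, the roles of the two indices are exchanged. If $y\in I^r_{k+1}$ and $y'\in I^{r'}_{k+1}$, then $\tau^r_y\le s_{k+1}<\tau^{r'}_{y'}$. Consider the difference
\[
U_{r'}(\min(t,\tau^{r'}_{y'}))-U_r(\min(t,\tau^r_y)).
\]
Before $\tau^r_y$ it equals $-D(t)=O(s_k^7)$. After $\tau^r_y$ it is at least $y-y'=O(s_k^7)$. On the interval $[s_{k+1},e^{-\pi}s_k]\subset[0,t^*]$ we have $\Theta\ge0$, so $y'$ is still present by \eqref{eq:close}, and the difference equals $U_{r'}(t)+y\ge\Theta(t)-Cs_k^7$. With $\gamma_1=\int_{e^{-2\pi}}^{e^{-\pi}}\Theta\,dt>0$, we obtain
\begin{equation}\label{eq:gain}
\int_0^{t^*}\bigl(Q^{r'}_{k+1}-Q^r_{k+1}\bigr)dt\ge\gamma_1s_k^7-Cs_k^8 .
\end{equation}

Altogether, on $[0,t^*]$,
\[
D'=c_{k+1}\bigl(Q^{r'}_{k+1}-Q^r_{k+1}\bigr)+O(\|D\|_t)+o(c_{k+1}s_k^6).
\]
Gronwall's lemma gives $D=O(c_{k+1}s_k^7)$ and $D'=O(c_{k+1}s_k^6)$ on this interval. Integrating and using \eqref{eq:gain}, we find $D(t^*)\ge(\gamma_1-o(1))c_{k+1}s_k^7$. One of the two derivatives $U_i'$ vanishes at $t^*$, so $|U_r'(t^*)|\le|D'(t^*)|$. By the strong convexity of $U_r$ on $s_kJ$,
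\[
U_r(t^*)+m^r_k\le\frac{|U_r'(t^*)|^2}{2cs_k^4}\le Cc_{k+1}^2s_k^8 .
\]
Therefore
\[
m^{r'}_k-m^r_k\ge D(t^*)-\bigl(U_r(t^*)+m^r_k\bigr)\ge(\gamma_1-o(1))\,c_{k+1}s_k^7>d_k
\]
if $k_0$ is large. This contradiction proves \eqref{eq:gap}.

\step{Step 4. Conclusion.} By \eqref{eq:gap}, $g_1=g_2=:g$, while $U_1$ and $U_2$ differ on every interval $[0,s_k]$. For $1\le q<\infty$,
\[
\int g^q\,dy=\sum_kc_k\Bigl(\frac{c_k}{d_k}\Bigr)^{q-1}=\sum_ke^{-k^2+(q-1)(2k+1+16\pi k)}<\infty .
\]
It remains to give the two solutions a common past. For small $t<0$, we solve $U''=\Fc[U]-(2+\int g)U'$ with $U(0)=U'(0)=0$, by Picard iteration. By \eqref{eq:F} and Gronwall's lemma, $U''=t^4/4+O(|t|^5)$. So $U'<0<U$ on some interval $[-T_0,0)$. On this interval we take the sum of $g(\cdot-U(t))$ and of the image of $\mathbf 1_B\,dx$ under $X_U(t,\cdot)$. This is a solution with $N$ constant and $u<\Phi_0$. Its value at time $-T_0$ has compact support in $(0,\infty)$ and belongs to every $L^q$, $q<\infty$. We take this value as $f^{\rm in}$.
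\end{proof}

\section{Annex: Transport near a boundary that changes type}

\subsection{Trajectories and transport in the interior}

\begin{proof}[Proof of Lemma \ref{lem:ode}]
For point (1), the derivative of $y_2-y_1$ is positive at each of its zeros, so this function cannot become negative. For point (2), put
\[
\Delta(t)=\int_{y_2(t)}^{y_1(t)}\frac{dz}{p_1(t)-\psi(z)} .
\]
The integrand has constant sign, so $|y_1-y_2|\le\omega|\Delta|$. The function $\Delta$ is Lipschitz, and a.e.
\[
\Delta'=\frac{p_1-p_2}{p_1-\psi(y_2)}-p_1'\int_{y_2}^{y_1}\frac{dz}{(p_1-\psi(z))^2}.
\]
Hence $\delta|\Delta'|\le|p_1-p_2|+\Lambda|\Delta|$, and Gronwall's lemma applies. Point (3) follows from Gronwall's lemma in the variable $x$, together with \eqref{eq:growth}, since $a$ and $b$ are Lipschitz on $[\xi(\eta),\infty)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:transport}]
The characteristics lying above $z$ cannot cross it, and do not blow up, by \eqref{eq:growth}. They therefore define a $\Cc^1$ flow on $[s,t]$. For $\vphi\in\Cc^1_c(z(t),\infty)$, set $\phi(r,y)=\vphi(Y(t;r,y))$ if $y>z(r)$, and $\phi(r,y)=0$ otherwise. Then $\phi\in\Cc^1_c([s,t]\times(0,\infty))$ and $\partial_r\phi+(p-\psi)\partial_y\phi=0$. Equation \eqref{eq:weak} extends to time-dependent test functions of this class, by density of sums of products. It gives $\pr{\nu_t}\vphi=\pr{\nu_s}{\phi(s,\cdot)}$, as required.
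\end{proof}

\subsection{Representation formula}

We first show that no positive amount of aggregates is released from the origin at time $t_0$.

\begin{lemma}\label{lem:noemission}
Under the assumptions of Proposition \ref{prop:rep}, $\limsup_{t\downarrow t_0}N(t)\le N(t_0)$.
\end{lemma}

\begin{proof}
If $t_0=0$ or $p(t_0)\ne0$, this follows from \eqref{eq:number}. Otherwise, choose $s_0<t_0$ such that $p$ is strictly monotone on $[s_0,t_0]$. Inequality \eqref{eq:number} applies from every $s\in[s_0,t_0)$, so the conclusion holds as soon as
\begin{equation}\label{eq:left}
\liminf_{s\uparrow t_0}N(s)\le N(t_0).
\end{equation}

Suppose that the contact is downward. If $\psi>0$ on some $(0,y^*)$, the velocity is negative on $[t_0,t_1]\times(0,y^*)$. Every characteristic present at a time $t\in[t_0,t_1]$ can then be traced back to a positive value at $t_0$, and Lemma \ref{lem:transport} gives $N(t)\le N(t_0)$ directly. If there is no such $y^*$, then $\psi(y_j)\le0$ along a sequence $y_j\downarrow0$. During $[s_0,t_0)$, no characteristic can cross a level $y_j$ downward. Thus all characteristics survive up to and including time $t_0$, and \eqref{eq:left} follows from Lemma \ref{lem:transport}.

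Suppose that the contact is upward. Since $p<0$ on $[s_0,t_0)$, for $s$ in this interval $N(s)$ is the $\nu_{s_0}$-measure of the set of characteristics that are still positive at time $s$. Therefore $N(t_0^-)-N(t_0)$ is at most the $\nu_{s_0}$-measure of those that vanish for the first time at $t_0$. As $\nu_{s_0}$ has no atoms, it suffices to show that there is at most one of them. Let $y$ and $z$ be two such characteristics, and let $h>0$ be small. The function $z(\cdot-h)$ solves \eqref{eq:ode} on $[s_0+h,t_0]$ with $p$ replaced by $p(\cdot-h)<p$. If $z(t-h)\le y(t)$ at some time, Lemma \ref{lem:ode}(1) gives $z(t_0-h)\le y(t_0)=0$, which is false. So $z(t-h)>y(t)$. Letting $h\to0$ gives $z\ge y$, and $z=y$ by symmetry.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rep}]
Fix $t\in(t_0,t_1]$. The points reached at time $t$ by characteristics defined on all of $[t_0,t]$ form an open half-line $(y_c,\infty)$, with $y_c\ge0$. A trajectory issued from $y>0$ at time $t_0$ can vanish only if $p<0$ on $(t_0,t_1]$, and it is negative afterwards. By Lemma \ref{lem:transport}, the first term in \eqref{eq:rep} is therefore the restriction of $\nu_t$ to $(y_c,\infty)$. It has a density if $\nu_{t_0}$ does.

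\step{Step 1. The case $p<0$ on $(t_0,t_1]$.} The second term in \eqref{eq:rep} vanishes, so there is nothing more to prove if $y_c=0$. Otherwise, let $0<y\le y_c$. The characteristic $z$ through $(t,y)$ is defined on $(t_0,t]$. All characteristics issued at time $t_0$ stay above it, so $\nu_t((y_c,\infty))=N(t_0)$. On the other hand,
\[
\nu_t((y,\infty))=\nu_r((z(r),\infty))\le N(r)\qquad\text{for }t_0<r\le t .
\]
Letting $r\downarrow t_0$ and using Lemma \ref{lem:noemission}, and then letting $y\downarrow0$, we get $\nu_t((0,y_c])=0$.

\step{Step 2. The case $p>0$ on $(t_0,t_1]$: the time of nucleation.} Let $s_1\in(t_0,t]$. By Lemma \ref{lem:moments}, $p$ is $\Cc^1$ near $s_1$. Near $(s_1,0)$, the trajectories are the graphs $r=r(y)$ of the solutions of
\[
\frac{dr}{dy}=\frac1{p(r)-\psi(y)} .
\]
The right-hand side is continuous and has a continuous derivative with respect to the unknown $r$. The solutions are therefore $\Cc^1$ functions of their initial point \cite[Chapter V, Theorem 3.1]{Hartman}. So the time $\sigma(r,y)$ at which the trajectory through $(r,y)$ vanishes is $\Cc^1$ near $(s_1,0)$, and
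\begin{equation}\label{eq:sigma}
\sigma(r,0)=r,\qquad\partial_r\sigma+(p-\psi)\,\partial_y\sigma=0 .
\end{equation}
In particular, $\partial_y\sigma<0$ near $(s_1,0)$. We invert $\sigma(r,\cdot)$ and compose with the flow in $\{y>0\}$. It follows that $s\mapsto Y(t;s,0)$ is a decreasing $\Cc^1$-diffeomorphism from $(t_0,t]$ onto an interval $[0,y_b)$, where $y_b\le y_c$. Hence the second term in \eqref{eq:rep} has a continuous density on $(0,y_b)$.

\step{Step 3. The case $p>0$ on $(t_0,t_1]$: identification of $\nu_t$.} No characteristic is lost after $t_0$. So $\nu_t((y_c,\infty))=N(t_0)$, and $N\ge N(t_0)$ on $[t_0,t_1]$. By Lemma \ref{lem:noemission} and the equality in \eqref{eq:number},
\[
N(s)=N(t_0)+\int_{t_0}^s\nn(u)\,dr\qquad\text{on }[t_0,t_1].
\]
Let $t_0<s<r\le t$. Lemma \ref{lem:transport} gives $N(s)\le\nu_t((Y(t;s,0),\infty))\le N(r)$. Letting $r\downarrow s$, we find
\[
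\nu_t((Y(t;s,0),\infty))=N(s).
\]
This identifies the restriction of $\nu_t$ to $(0,y_b)$ with the second term in \eqref{eq:rep}. Letting $s\downarrow t_0$ gives $\nu_t([y_b,\infty))=N(t_0)$, so that $\nu_t([y_b,y_c])=0$. This proves \eqref{eq:rep}.

Finally, for small $y=A(x)$, the density of $\nu_t$ is $-\nn(u(\sigma))\,\partial_y\sigma$. By \eqref{eq:sigma},
\[
v(t,x)f(t,x)=\nn\bigl(u(\sigma(t,y))\bigr)\,(\partial_r\sigma)(t,y),
\]
which tends to $\nn(u(t))$ as $x\to0^+$.
\end{proof}

\end{document}
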